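\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{A Multigrid Cluster Algorithm that Samples Imaginary-Time Paths
of Coupled Double Wells in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a Monte Carlo method for the path integral of $N$ ferromagnetically
coupled anharmonic oscillators and prove that it is efficient at every
temperature. The coupling graph is arbitrary, and the potentials may be any
confining, polynomially bounded, smooth convex functions of $x^2$, such as
quartic double wells of any depth. The method applies stochastic blocking to
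the springs of the ring polymers and regrows path segments together with the
signs of the adjoining clusters. It satisfies detailed balance exactly. The
correlation time of every observable is at most an explicit linear function of
the static susceptibility, whatever the number of beads $P$. Up to logarithms,
the work per independent path is linear in $P$ and, for fixed potentials and
bounded coordination, at most of order $N^2\beta P$. Earlier bounds that are
uniform in $P$ grow exponentially with $N$, $\beta$ and the barrier height. The
proof rests on an extension of the Gaussian inequality of ferromagnets to all
increasing functions of the amplitudes and the frozen bonds.
\end{abstract}

\maketitle

\section{Introduction}

A system of distinguishable quantum particles in equilibrium can be simulated
as a system of classical ring polymers \cite{CW,Cep}. We consider $N$
one-dimensional oscillators with potentials $V_i$ and couplings
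$K_{ii'}\ge0$, in units with $\hbar=m=1$. With $P$ beads per ring and
$\epsilon=\beta/P$, a path has weight $W\propto e^{-S}$, where
\begin{equation}
S=\sum_{t\in\mathbb Z_P}\Big\{\sum_{i=1}^N\Big[
\frac{(x_{i,t+1}-x_{it})^2}{2\epsilon}+\epsilon V_i(x_{it})\Big]
-\epsilon\sum_{i<i'}K_{ii'}x_{it}x_{i't}\Big\}.
\label{eq:S}
\end{equation}
Sampling $W$ is hard for two reasons. The springs stiffen as $P\to\infty$. In
addition, if the $V_i$ are double wells, long stretches of path, and possibly
many particles, must cross a barrier together.

Staging, bisection and multigrid moves \cite{Cep,JanSau} address the first
difficulty. Mak and Zakharov \cite{MZ} combined multigrid moves with a
stochastic blocking \cite{SW,Kan} of the potential terms, and their numerical
tests on single particles indicate that this removes the slowing down at large
$P$. They give no bound on the correlation time. Their deletion probabilities
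must be truncated for unbounded potentials, which biases the result slightly.
They also report that their method is of limited use for widely separated
wells, which is the second difficulty.

Three other lines of work bear on the problem. First, convergence rates
independent of $P$ have been established for preconditioned dynamics
\cite{HSV,LLZ,BE,YZ}. For the ring polymer, Ye and Zhou \cite{YZ} prove the rate
$e^{-4\beta M_1}$, where $M_1$ bounds the nonconvex part of the total
potential. For $N$ double wells $M_1$ grows like $N$ times the barrier height.
Second, Langevin dynamics for $\varphi^4$ measures is fast when the
susceptibility is bounded \cite{BD}, but Langevin and heat-bath dynamics are
exponentially slow in the ordered phase of the lattice model \cite{GPPS}. In
practice one then uses the sign clusters of Brower and Tamayo \cite{BT,GAJ},
for which we know of no proof of polynomial relaxation. Third, polynomial-time
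algorithms exist at all temperatures for classical and quantum spin-$\frac12$
ferromagnets \cite{JS,GJ,BG,FGZ}. They could be applied to a quartic potential
by approximating each bead with a large block of Ising spins \cite{SG}, but
this is inexact, gives bounds superlinear in $P$, and does not cover the class
of potentials treated here.

In this paper we remove both difficulties, with proof, for any $N$ and any
coupling graph. We construct an exact update for segments of imaginary-time
half-length $a$, and show that every observable has correlation time at most
\begin{equation}
\tau=1+\Big(\frac{2}{a^2}+c+\kappa\Big)\chi
\label{eq:tau}
\end{equation}
sweeps. Here $c$ is the largest barrier curvature, $\kappa$ is the largest
total coupling of a particle, and $\chi$ is the static susceptibility, which is
$O(N\beta)$ at low temperature, uniformly in $P$. For one quartic double well,
$\tau$ grows only linearly with $\beta$ and with the barrier height.

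Several ingredients are borrowed. The clusters are those of \cite{BT}, and
their monotonicity is known \cite{LO,GPPS}. We use the random-walk
representation of \cite{BFS} and Lupu's description of frozen bonds by Brownian
bridges \cite{Lupu}. The strategy of testing all increasing functions against
one fixed increasing observable was used by Feng, Guo and Zhang \cite{FGZ} for
the Ising model, where the required inequality comes from even subgraphs. The
new steps are the inequality for continuous coordinates
(Lemmas~\ref{lem:gauss} and \ref{lem:bond}), the segment update, and the
$P$-independent contraction estimate (Lemma~\ref{lem:contr}).

Section~\ref{sec:gen} proves the correlation inequalities for a general action.
Section~\ref{sec:PI} defines the algorithm and derives the contraction
estimate. Section~\ref{sec:res} proves the main theorem and evaluates it for
the model potentials of \cite{MZ}. All results are analytical.

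\section{General Formulation}\label{sec:gen}

Consider finitely many real coordinates with weight $e^{-S}$, where
\begin{equation}
S=\sum_j u_j(x_j^2)-\sum_{e=\{j,k\}}J_e\,x_jx_k,\qquad J_e>0 .
\label{eq:gen}
\end{equation}
We call $S$ {\em admissible} if each $u_j$ is convex and $C^1$ on $[0,\infty)$
with polynomially bounded derivative, and $S\ge\alpha|x|^2-\alpha'$ for some
$\alpha>0$. We write $J$ for the symmetric matrix of couplings,
$C_{jk}=\av{x_jx_k}$, and $x_j=\sigma_jr_j$ with $r_j=|x_j|$.

Stochastic blocking freezes each bond $e=\{j,k\}$ independently with
probability
\begin{equation}
p_e=\max\{0,\,1-e^{-2J_ex_jx_k}\}
\label{eq:pe}
\end{equation}
and deletes it otherwise \cite{SW,ES,BT}. If $\omega$ is the set of frozen
bonds, the pair $(x,\omega)$ has weight
\begin{equation}
\prod_je^{-u_j(r_j^2)}\prod_{e\notin\omega}e^{-J_er_jr_k}
\prod_{e\in\omega}2\sinh(J_er_jr_k)\,{\bf 1}[\sigma_j=\sigma_k].
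\label{eq:joint}
\end{equation}
Averages and covariances refer to this joint law. The state of our simulation
will be $z=(r,\omega)$, whose law we call $\pi$. Given $z$, one recovers $x$ by
giving each cluster of $\omega$ an independent fair sign. For a function
$G(x)$, let $\hat G(z)$ be its average over these signs. If $\varphi$ is odd,
\begin{equation}
G=x_k\varphi(x_j)\quad\Longrightarrow\quad
\hat G=r_k\,\varphi(r_j)\,{\bf 1}[j\text{ and }k\text{ are in one cluster}].
\label{eq:hat}
\end{equation}

We order states by comparing $r$ coordinatewise and $\omega$ by inclusion, and
use ``increasing'' in the weak sense. A law is {\em associated} if increasing
functions have nonnegative covariance. Three standard facts are needed.
(i) In a zero-field Ising ferromagnet, $\av{\sigma_j\sigma_k}$ is nonnegative
and increasing in the couplings (Griffiths).
(ii) A positive density $\varrho$ on an orthant is associated if each
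$\partial_j\ln\varrho$ is increasing in the other coordinates \cite{KR}.
(iii) The random-cluster measure of an Ising ferromagnet is associated and
stochastically increasing in the couplings \cite{Grim}.

For a set $B$ of sites, let $E_B$ be the set of bonds touching $B$. Let
${\cal F}_B$ denote the outside data: the amplitudes outside $B$ and
$\xi=\omega\setminus E_B$. The first lemma is essentially contained in
\cite{LO,GPPS}.

\begin{lemma}\label{lem:mono}
The conditional law of $z$ given ${\cal F}_B$ is associated, and it is
stochastically increasing in the outside data. In particular $\pi$ is
associated.
\end{lemma}

\pf By (\ref{eq:joint}), the amplitudes $r_B$ in $B$ have conditional density
proportional to $\Xi(r,\xi)\prod_{j\in B}e^{-u_j(r_j^2)}$. Here $\Xi$ is the
Ising partition function with couplings $J_er_jr_k$ on $E_B$ and with spins
constrained to agree along $\xi$. For $j\in B$,
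\[
\partial\ln\Xi/\partial r_j=\sum_kJ_{jk}r_k\av{\sigma_j\sigma_k}_{r,\xi}.
\]
This increases with $r$ and $\xi$ by (i), since a constraint is an infinite
coupling. So $r_B$ is associated by (ii). Raising the outside data multiplies
its density by an increasing function of $r_B$, and therefore raises it
stochastically. Given also $r_B$, the bonds in $E_B$ follow a random-cluster
measure, which by (iii) is associated and increasing in $r$ and $\xi$. Both
claims follow by conditioning on $r_B$.
\epf

The Gaussian inequality of Newman \cite{New} and of Brydges, Fr\"ohlich and
Sokal \cite{BFSo} states that
$\av{x_lF}\le\sum_jC_{lj}\av{\partial_jF}$ for monomials $F$. The random-walk
proof uses the monotonicity of the averages of $\partial_jF$. We need the
inequality for $F=x_kf$, where $f$ is an arbitrary increasing function of the
amplitudes, and then that monotonicity is absent. We obtain it by removing the
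walk gradually from one end.

\begin{lemma}\label{lem:gauss}
Let $S$ be admissible, and let $f(s)$ be increasing and $C^1$ with polynomially
bounded gradient. Evaluate $f$ at $s=x^2=(x_j^2)_j$, and write
$\partial_j=\partial/\partial x_j$. Then
\begin{equation}
\Cov(f,x_kx_l)\le\sum_jC_{lj}\av{x_k\,\partial_jf}.
\label{eq:gauss}
\end{equation}
\end{lemma}

\pf A walk $\gamma:k\to l$ is a sequence $k=j_0,\dots,j_m=l$, $m\ge0$, with
holding times $t_0,\dots,t_m>0$. Give it the measure
$d\gamma=J_{j_0j_1}\cdots J_{j_{m-1}j_m}dt_0\cdots dt_m$, and let
$v_j(\gamma)$ be twice the time it spends at $j$. For $\Phi\ge0$ one has
\cite{BFS}
\begin{equation}
\int x_kx_l\,\Phi(x^2)\,e^{x\cdot Jx/2}dx
=\int_{k\to l}d\gamma\int\Phi(x^2+v(\gamma))\,e^{x\cdot Jx/2}dx .
\label{eq:walk}
\end{equation}
Indeed, both sides integrate $\Phi$ against a positive measure, the left side
by (i). For $\Phi(s)=e^{-s\cdot\alpha/2}$ with all $\alpha_j$ large,
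(\ref{eq:walk}) is the Neumann series for
$({\rm diag}\,\alpha-J)^{-1}_{kl}$. The two measures thus have the same Laplace
transform.

For $v\ge0$, replace each $u_j(s)$ by $u_j(s+v_j)$. The new action is
admissible, because $u_j(s+v_j)-u_j(s)$ increases with $s$. Denote its averages
by $\av{\cdot}_v$ and its partition function by $Z(v)$, normalized so that
$Z(0)=1$. The new law has a density with respect to the old one that decreases
with $r$. Hence $\av{x_jx_l}_v\le C_{jl}$ by (\ref{eq:hat}) and
Lemma~\ref{lem:mono}, and (\ref{eq:walk}) gives
\begin{equation}
\int_{j\to l}d\gamma\,Z(v+v(\gamma))=Z(v)\av{x_jx_l}_v\le Z(v)\,C_{jl}.
\label{eq:tail}
\end{equation}

Put $f_j=\partial f/\partial s_j$, $F(v)=\av{f(x^2+v)}_v$ and
$G_j(v)=\av{f_j(x^2+v)}_v\ge0$. Since $f$ and $u_j'$ are increasing,
Lemma~\ref{lem:mono} gives
\begin{equation}
\frac{\partial F}{\partial v_j}
=G_j(v)-\Cov_v\big(f(x^2+v),\,u_j'(x_j^2+v_j)\big)\le G_j(v).
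\label{eq:dF}
\end{equation}
Integrate (\ref{eq:dF}) along a walk $\gamma:k\to l$. Cutting $\gamma$ at time
$t$, when it is at $j$, produces walks $\gamma_1:k\to j$ and $\gamma_2:j\to l$,
and carries $d\gamma\,dt$ to $d\gamma_1d\gamma_2$. Therefore
\begin{align*}
\Cov(f,x_kx_l)&=\int_{k\to l}d\gamma\,Z(v(\gamma))\,[F(v(\gamma))-F(0)]\\
&\le2\sum_j\int_{k\to j}d\gamma_1\,G_j(v(\gamma_1))
\int_{j\to l}d\gamma_2\,Z(v(\gamma_1)+v(\gamma_2))\\
&\le2\sum_jC_{jl}\int_{k\to j}d\gamma_1\,Z(v(\gamma_1))\,G_j(v(\gamma_1))
=2\sum_jC_{jl}\av{x_kx_jf_j}.
\end{align*}
The two equalities are (\ref{eq:walk}), and the last inequality is
(\ref{eq:tail}). Finally $\partial_jf=2x_jf_j$.
\epf

Next we let $f$ depend on the frozen bonds.

\begin{lemma}\label{lem:bond}
If $S$ is admissible and $f(z)$ is bounded, measurable and increasing, then
\begin{equation}
\Cov(f,x_kx_l)\le\sum_jC_{lj}\Cov(f,\,x_k\partial_jS).
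\label{eq:bond}
\end{equation}
\end{lemma}

\pf The claim is that $\Cov(f,x_k\Theta_l)\ge0$, where
$\Theta_l=\sum_jC_{lj}\partial_jS-x_l$. Integration by parts gives
$\av{x_l\partial_jS}=\delta_{lj}$, that is,
$(CJ)_{lj}=2\av{x_lx_ju_j'(x_j^2)}-\delta_{lj}$. Hence
\begin{equation}
\Theta_l(x)=2\sum_jx_j\Big[C_{lj}\,u_j'(x_j^2)-\av{x_lx_ju_j'(x_j^2)}\Big].
\label{eq:Theta}
\end{equation}
A linear term in $u_j$ cancels from the bracket.

Suppose first that $f$ depends only on $r$. If $f$ is smooth in $s=r^2$, then
$\av{x_k\partial_jf}=\Cov(f,x_k\partial_jS)$, and the claim is
Lemma~\ref{lem:gauss}. Otherwise average $f(s+\eta y)$ over a smooth density of
$y$ supported in the open unit cube. This preserves monotonicity, and converges
boundedly and almost everywhere as $\eta\to0$.

In general, attach to each bond $e=\{j,j'\}$ an independent Brownian bridge
from $x_j$ to $x_{j'}$ of duration $1/J_e$. By the reflection principle it
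avoids zero with probability exactly $p_e$. We may therefore take $\omega$ to
be the set of bonds whose bridge avoids zero. Adjoin as new coordinates the
values $y_1,\dots,y_{m-1}$ of each bridge at equally spaced times, with
$y_0=x_j$ and $y_m=x_{j'}$. For each bond this adds
\[
\frac{mJ_e}{2}\sum_{n=0}^{m-1}(y_{n+1}-y_n)^2-\frac{J_e}{2}(x_j-x_{j'})^2
\]
to the action. This term cancels the original coupling, and it is a positive
definite form in the deviations of the $y_n$ from linear interpolation. The
enlarged action is thus admissible. The law of the old coordinates is
unchanged, the old $u_j$ change by linear functions, and the new ones are
linear. By (\ref{eq:Theta}), $\Theta_l$ is the same function as before.

Let $\omega^{m,\eta}$ be the set of bonds with $|y_n|\ge\eta$ for
$0\le n\le m$. Then $f(r,\omega^{m,\eta})$ is an increasing function of the
enlarged amplitudes, so its covariance with $x_k\Theta_l$ is nonnegative. Let
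$m\to\infty$ through powers of two, and then $\eta\to0$. By continuity of the
bridges $\omega^{m,\eta}\to\omega$, and dominated convergence finishes the
proof.
\epf

\section{Application to Path Integral Simulations}\label{sec:PI}

\subsection{Potentials and Length Scales}

Let $\kappa_i=\sum_{i'\ne i}K_{ii'}$. We assume the following.
\begin{enumerate}
\item[(V1)] $V_i$ is even and $C^2$, $V_i(0)=0$, and $V_i'(x)/x$ is increasing
for $x>0$. The last condition says that $V_i$ is a convex function of $x^2$.
\item[(V2)] For some $A\ge1$ and some even $q\ge2$,
$(\kappa_i+1)x-A\le V_i'(x)\le A(1+x)^{q-1}$ for all $x\ge0$.
\end{enumerate}
The constant $1$ in $\kappa_i+1$ only fixes the unit of time. The conditions
hold, for example, for $-\frac12cx^2$ plus any nonzero positive combination of
$x^4,x^6,\dots,x^q$. They make (\ref{eq:S}) admissible, with sites $j=(i,t)$,
$u_j(s)=s/\epsilon+\epsilon V_i(\sqrt s)$, and couplings $1/\epsilon$ along a
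ring and $\epsilon K_{ii'}$ between rings. The quantities in (\ref{eq:tau}) are
\[
\kappa=\max_i\kappa_i,\qquad c=\max\{0,\max_i[-V_i''(0)]\},\qquad
\chi=\max_i\chi_i,\qquad \chi_i=\av{Mx_{it}},\qquad
M=\epsilon\sum_{i,t}x_{it}.
\]
Thus $\chi_i\ge0$ is the response of particle $i$ to a uniform static force.

Let $P=2^L\ge4$. Level $\ell\in\{0,\dots,L-1\}$ has $b=2^\ell$ and
$a=b\epsilon$. Its segments are the $NP$ sets $B=\{(i,t):|t-t_0|<b\}$, one for
each center $(i,t_0)$. We write $x_\pm=x_{i,t_0\pm b}$ for the end beads, which
lie outside $B$. A {\em sweep} consists of $NP/b=N\beta/a$ segment updates.
In the continuum limit we hold $a$ fixed.

\subsection{Stochastic Blocking: The Segment Update}\label{sec:alg}

One update of the state $z=(r,\omega)$ proceeds as follows.
\begin{enumerate}
\item Choose a segment $B$, on ring $i$ say, uniformly at random. Erase its
amplitudes and delete all bonds in $E_B$.
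\item Give signs to the remaining clusters that adjoin $B$, with probability
proportional to $\exp[-(x_+-x_-)^2/4a]$. All clusters other than those of the
end beads thus receive independent fair signs.
\item Grow a free-particle path from $x_-$ to $x_+$ by Gaussian bisection, from
the midpoint down to the finest level.
\item Let $h_t=\sum_{i'}K_{ii'}x_{i't}$ and $H_t=\sum_{i'}K_{ii'}r_{i't}$.
Accept with probability $e^{-\Delta}$, where
\begin{equation}
\Delta=\epsilon\sum_{(i,t)\in B}\big[V_i(x_{it})-h_tx_{it}+V_i^*(H_t)\big].
\label{eq:Delta}
\end{equation}
On rejection return to step 2. We call one pass through steps 2--4 a
{\em trial}.
\item Freeze the bonds of $E_B$ with the probabilities (\ref{eq:pe}), and
forget the signs.
\end{enumerate}
Here $V_i^*(H)$ is any convenient function between $\max_x[H|x|-V_i(x)]$ and
$(H+A)^2/2$. The first is at most the second because
$V_i(x)\ge x^2/2-A|x|$. Hence $\Delta\ge0$, and no probability needs to be
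truncated. To measure an observable, we draw fresh cluster signs and form $x$.

Steps 2 and 3 propose the signs and $x_B$ with density proportional to the
Boltzmann factor of the $2b$ springs. The term $V_i^*(H_t)$ depends only on
${\cal F}_B$. An accepted trial therefore has density proportional to the
Boltzmann factor of all terms of $S$ that involve $B$. By (\ref{eq:joint}) this
is the conditional law of the signs and $x_B$ given ${\cal F}_B$. The update
thus resamples $z$ from $\pi(\cdot\,|{\cal F}_B)$, and its transition operator
is
\[
Tf=\frac1{NP}\sum_B\av{f\,|\,{\cal F}_B}.
\]
As an average of orthogonal projections, $T$ is self-adjoint and nonnegative on
$L^2(\pi)$. In particular detailed balance holds. By Lemma~\ref{lem:mono}, $T$
maps increasing functions to increasing functions.

\subsection{Contraction and the Multigrid Cycle}

Put $\theta=2/a^2$ and
\[
g=M\,\epsilon\sum_{i,t}\big[V_i'(x_{it})+(c+\theta)x_{it}\big].
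\]

\begin{lemma}\label{lem:contr}
Let $\rho=1-b/(\tau NP)$, with $\tau$ given by (\ref{eq:tau}). For every
bounded increasing $f(z)$ and every $m\ge0$,
\begin{equation}
0\le\Cov(T^mf,g)\le\rho^m\Cov(f,g).
\label{eq:contr}
\end{equation}
\end{lemma}

\pf Write ${\cal E}_B(f,G)=\av{\Cov(f,G\,|\,{\cal F}_B)}$. Call $G$
{\em ferromagnetic} if $G=M\sum_j\varphi_j(x_j)$ with each $\varphi_j$ odd,
increasing and polynomially bounded. Then $\hat G$ is increasing by
(\ref{eq:hat}), so Lemma~\ref{lem:mono} gives
\begin{equation}
\Cov(f,G)\ge0,\qquad{\cal E}_B(f,G)\ge0 .
\label{eq:pos}
\end{equation}
By (V1) the function $\psi_i(x)=V_i'(x)+cx$ is odd and increasing. Hence $g$
and $g-\theta M^2$ are ferromagnetic.

Fix a segment $B$ with center $(i,t_0)$. Define the displacement
$w_t=1-(t-t_0)^2/b^2$ on $B$, and $w=0$ elsewhere. Given the coordinates
outside $B$ and the bonds outside $E_B$, the density of $x_B$ is proportional
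to $e^{-S}$. Integrating by parts in $x_B$ shows that
$\av{M\,w\cdot\nabla S\,|\,{\cal F}_B}=w\cdot\nabla M$, which is a constant.
Therefore
\begin{equation}
\Cov(f,M\,w\cdot\nabla S)={\cal E}_B(f,M\,w\cdot\nabla S).
\label{eq:local}
\end{equation}
On $B$ we have $2w_t-w_{t+1}-w_{t-1}=2/b^2=\theta\epsilon^2$. Summation by
parts gives
\[
w\cdot\nabla S=\epsilon\sum_{(i,t)\in B}
\big[\theta x_{it}+w_tV_i'(x_{it})-w_th_t\big]
-\frac{w_{t_0+b-1}}{\epsilon}\,(x_++x_-).
\]
The stiff coupling $1/\epsilon$ survives only in a term of negative sign. Also
$\psi_i-w_tV_i'=(1-w_t)\psi_i+w_tcx$ is increasing. It follows that
$g-M\,w\cdot\nabla S$ is ferromagnetic, so (\ref{eq:pos}) and (\ref{eq:local})
give
\[
\Cov(f,M\,w\cdot\nabla S)\le{\cal E}_B(f,g).
\]
Sum this over $t_0$. Since $\sum_tw_t=(4b^2-1)/3b\ge b$ and
${\cal E}_B(f,g)\ge0$,
\begin{equation}
d_i:=\sum_t\Cov(f,M\partial_{it}S)\le
\frac1b\sum_{B\text{ on ring }i}{\cal E}_B(f,g).
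\label{eq:di}
\end{equation}

The springs along the rings cancel from $\sum_j\partial_jS$, so
\begin{equation}
g=M\sum_j\partial_jS+M\epsilon\sum_{i,t}(\theta+c+\kappa_i)x_{it}.
\label{eq:gsplit}
\end{equation}
Multiplying (\ref{eq:bond}) by $\epsilon^2$ and summing over $k$ and $l$ gives
$\Cov(f,M^2)\le\sum_i\chi_id_i$. By (\ref{eq:pos}) we may raise each $\kappa_i$
in (\ref{eq:gsplit}) to $\kappa$. Together with (\ref{eq:di}) this yields
\[
\Cov(f,g)\le\sum_i\big[1+(\theta+c+\kappa)\chi_i\big]d_i
\le\frac{\tau}{b}\sum_B{\cal E}_B(f,g)
=\frac{\tau NP}{b}\big[\Cov(f,g)-\Cov(Tf,g)\big].
\]
This is the case $m=1$. Since $Tf$ is bounded and increasing, we can iterate.
\epf

The second inequality in (\ref{eq:pos}) holds for segments of any length. Thus
an update on another level preserves monotonicity and cannot increase
$\Cov(f,g)$. A multigrid cycle through several levels therefore obeys
(\ref{eq:contr}) for each of its levels, with $m$ the number of updates made on
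that level. It suffices to state the results for one level.

\section{Results}\label{sec:res}

Define $R=A+(1/\beta+1/2)^{1/2}$ and, for integers $p\ge1$,
\[
Y_p=2A\big(4R\sqrt{pq}\big)^q+\big(A+\kappa R\sqrt{2p}\big)^2 .
\]
Neither depends on $N$ or $P$.

\begin{theorem}\label{thm}
Assume (V1) and (V2). For all $N$, $\beta$, $P=2^L\ge4$ and all levels, the
algorithm of Sect.~\ref{sec:alg} leaves $W$ exactly invariant and has the
following properties.
\begin{enumerate}
\item[(a)] In equilibrium, any $O\in L^2(W)$ measured $n$ sweeps apart
satisfies
\[
0\le\Cov(O_0,O_n)\le e^{-n/\tau}\Var O,\qquad
\tau=1+(2/a^2+c+\kappa)\chi .
\]
\item[(b)] Start from $r=0$, $\omega=\emptyset$. The path $x$ obtained after
$n$ sweeps can be coupled to an exact sample $x'$ of $W$ so that, for all
coefficients $|\phi_j|\le1$,
\[
{\rm E}\Big[\epsilon\sum_j\phi_j(x_j-x_j')\Big]^2\le2a^2N\beta\,\tau\,e^{-n/\tau}.
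\]
\item[(c)] $\chi\le N\beta R^2$.
\item[(d)] Suppose $a\le1/(2eY_p)$. From equilibrium or from the start in (b),
$m$ updates take at most $6(m+p)$ trials, with probability at least
$1-(m+1)e^{-p}$.
\end{enumerate}
\end{theorem}

We prove the parts in order and then turn to examples.

\subsection{Correlation Times}

For a cluster $Q$ let $m_Q=\epsilon\sum_{j\in Q}r_j$. The sign average of $M^2$
is $\sum_Qm_Q^2$, and so
\begin{equation}
\hat g-\theta\sum_Qm_Q^2\quad\text{is increasing and nonnegative.}
\label{eq:strict}
\end{equation}
Let $h$ be a function of $r$ and of the partition into clusters that is smooth
in $r$ and supported in a compact subset of $(0,\infty)^{NP}$. On that subset
the $r$-derivatives of $\sum_Qm_Q^2$, and its increments when two clusters
merge, are bounded below by a positive constant. So $\hat g\pm\eta h$ are both
increasing for some $\eta>0$. For bounded increasing $f$, association and
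(\ref{eq:contr}) then give
\[
|\Cov(T^mf,h)|\le\eta^{-1}\Cov(T^mf,g)=O(\rho^m).
\]
Moreover $h$ is a difference of two bounded increasing functions, as one sees
by adding a large multiple of $\sum_j\arctan r_j-\#\{\text{clusters}\}$. Hence
$\Cov(T^mh,h)=O(\rho^m)$.

Since $T$ is self-adjoint and nonnegative, the spectral measure of $h-\av h$
must be supported in $[0,\rho]$. Consequently
$0\le\Cov(T^mh,h)\le\rho^m\Var h$. By density this holds for every square
integrable function of $r$ and the partition, and in particular for $\hat O$.
Fresh signs are used in each measurement, so for $n\ge1$ we have
$\Cov(O_0,O_n)=\Cov(T^m\hat O,\hat O)$ with $m=nNP/b$. Part (a) follows from
$\Var\hat O\le\Var O$ and $\rho^{NP/b}\le e^{-1/\tau}$.

\subsection{Equilibration}

Let ${\cal A}$ be the event that $\omega=\emptyset$ and all $r_j\le\eta$. Apply
(\ref{eq:contr}) to $f=-{\bf 1}_{\cal A}/\pi({\cal A})$. For the chain started
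from $\pi(\cdot\,|{\cal A})$ this gives
\begin{equation}
\av g-{\rm E}\,\hat g(z_m)\le\rho^m\av g\le\rho^mN\beta\tau .
\label{eq:cold}
\end{equation}
The last step uses (\ref{eq:gsplit}) and
$\av{M\sum_j\partial_jS}=\sum_j\partial_jM=N\beta$.

Now let $\eta\to0$. The conditional densities in $T$ are continuous in the
outside amplitudes, so the law of $z_m$ converges weakly to that of the chain
started from $(0,\emptyset)$. By Lemma~\ref{lem:mono} all these laws lie
stochastically below $\pi$. The continuous increasing function $\hat g\ge0$ is
therefore uniformly integrable, and (\ref{eq:cold}) holds in the limit. By
Strassen's theorem \cite{Str}, stochastically ordered laws admit an ordered
coupling $z_m\le z'$ with $z'\sim\pi$. From (\ref{eq:strict}),
\begin{equation}
{\rm E}\Big[\sum_{Q'}(m'_{Q'})^2-\sum_Qm_Q^2\Big]\le\rho^mN\beta\tau/\theta .
\label{eq:mass}
\end{equation}

Each cluster $Q'$ of $z'$ is a union of clusters of $z_m$. Let $Q^*$ be one of
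these with the largest $m_Q$. Draw the signs for $z_m$, and give $Q'$ the sign
of $Q^*$. Then $x'$ has law $W$. Given the two states, the contributions of the
different $Q'$ to $\epsilon\sum_j\phi_j(x_j-x_j')$ are independent and have mean
zero. Each is at most $2(m'_{Q'}-m_{Q^*})$ in absolute value. Also
\[
(m'_{Q'}-m_{Q^*})^2\le(m'_{Q'})^2-m_{Q^*}m'_{Q'}
\le(m'_{Q'})^2-\sum_{Q\subset Q'}m_Q^2 .
\]
The mean square in (b) is thus at most four times the right side of
(\ref{eq:mass}). This proves (b).

Taking $\phi$ to be supported on one bead shows that the whole configuration
is within Wasserstein distance $\delta$ of $W$ after
$O(\tau\ln(2+NP\beta\tau/\delta))$ sweeps.

\subsection{Computational Cost}

Let $\Lambda$ be the matrix of the quadratic form
\[
x\cdot\Lambda x=\sum_{i,t}\Big[\frac{(x_{i,t+1}-x_{it})^2}{\epsilon}
+\epsilon x_{it}^2\Big]+\epsilon\sum_t\sum_{i<i'}K_{ii'}(x_{it}-x_{i't})^2 .
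\]
Its off-diagonal entries are nonpositive and its rows sum to $\epsilon$. So
$\Lambda^{-1}$ has nonnegative entries and row sums $1/\epsilon$. On any one
ring, the Cauchy--Schwarz inequality gives
\[
\max_tx_t^2\le\frac1P\sum_tx_t^2+\frac12\sum_t|x_{t+1}^2-x_t^2|
\le\Big(\frac1\beta+\frac12\Big)\,x\cdot\Lambda x ,
\]
and hence $(\Lambda^{-1})_{kk}\le1/\beta+1/2$.

For $j=(i,t)$ we have $\partial_jS=(\Lambda x)_j+\epsilon\zeta_i(x_j)$, where
$\zeta_i(x)=V_i'(x)-(\kappa_i+1)x$. By (V2) and (\ref{eq:hat}),
$\av{x_k\zeta_i(x_j)}\ge-A\sqrt{C_{kk}}$. The identity
$\av{x_k\partial_jS}=\delta_{jk}$ then gives
$(\Lambda C)_{jk}\le\delta_{jk}+\epsilon A\sqrt{C_{kk}}$. Applying
$\Lambda^{-1}$,
\[
C_{kk}\le1/\beta+1/2+A\sqrt{C_{kk}} .
\]
Thus $C_{kk}\le R^2$, which proves (c). Lemma~\ref{lem:gauss} with $f=s_k^n$
gives $\av{x_k^{2n+2}}\le(2n+1)R^2\av{x_k^{2n}}$. It follows that
\begin{equation}
\av{x_k^n}^{1/n}\le R\sqrt n\qquad\text{for even }n .
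\label{eq:mom}
\end{equation}

For (d), note that the bracket in (\ref{eq:Delta}) is at most
$2A(1+|x_{it}|)^q+(A+H_t)^2$. In a trial, $x_{it}$ is a convex combination of
$x_\pm$ plus a centered Gaussian of variance at most $a/2\le1$. The mean of
$\Delta$ over a trial is therefore at most $2aY$, where
\[
Y=2A(1+\sqrt q+r_-+r_+)^q+\frac1{|B|}\sum_{(i,t)\in B}(A+H_t)^2 .
\]
By Jensen's inequality each trial succeeds with probability at least
$e^{-2aY}$.

The function $Y$ is increasing, the segment is chosen independently of the
state, and the law of the state always lies below $\pi$. Minkowski's inequality
and (\ref{eq:mom}) then give ${\rm E}\,Y^p\le Y_p^p$. So $Y>eY_p$ has
probability at most $e^{-p}$ in each update. In all other updates a trial
succeeds with probability at least $1/e$. The probability that $6(m+p)$ such
trials contain fewer than $m$ successes is at most
$e^m[1-(e-1)/e^2]^{6(m+p)}\le e^{-p}$. This proves (d) and completes the proof
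of Theorem~\ref{thm}.

We can now count operations, taking arithmetic, function evaluations and random
variates at unit cost. Let each particle be coupled to at most $D$ others. A
trial costs $O((1+D)b)$. An update also needs $O((1+D)b)$ bond insertions, bond
deletions and cluster queries. Each takes amortized time $O(\ln^2NP)$ with the
dynamic connectivity structure of \cite{HLT}. Clusters are never flipped bead
by bead, because signs are not stored.

To reach root mean square error $\delta$ in (b), it is enough to take
$n=\lceil\tau\ln(2+2a^2N\beta\tau/\delta^2)\rceil$ sweeps, that is,
$m=nN\beta/a$ updates. Choose $a$ to be the largest of
$\beta/2,\beta/4,\dots$ allowed in (d). Then $m$ is polynomially bounded in $p$,
so a logarithmic $p$ makes $(m+1)e^{-p}\le\delta$. With $\chi$ replaced by its
bound (c), these choices do not involve $P$. For fixed $q$ and all
$P\ge\beta/a$, the work is therefore $P\ln^2(NP)$ times a polynomial in $N$,
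$\beta$, $1/\beta$, $A$, $c$, $\kappa$ and $\ln(1/\delta)$, with probability at
least $1-\delta$. For fixed $A$, $q$, $c$, $\kappa$ and for $\beta\ge1$ it is
\begin{equation}
\tilde O\big((1+\chi)(1+D)NP\big)\ \le\ \tilde O\big((1+D)N^2\beta P\big),
\label{eq:cost}
\end{equation}
where $\tilde O$ hides powers of $\ln(N\beta P/\delta)$.

\subsection{Harmonic Potentials (Models A and B): $V(x)=\frac12\Omega^2x^2$}

For one harmonic oscillator $\chi=1/\Omega^2$ at every $P$ and $\beta$, so
$\tau=1+2/(\Omega a)^2$.

The order of this bound in $a$ is correct. Take $\Omega=1$ and
$O=\epsilon\sum_tx_t^2$. The constant mode alone gives $\Var O\ge2$. For $t$ in
a segment, $x_t-x_-$ and $x_t+x_-$ are independent Gaussians with variances at
most $2a$ and $4(1/\beta+1/2)$. Since $x_-^2$ is determined by ${\cal F}_B$,
\[
{\cal E}_B(O,O)\le
\Big\langle\Big[\epsilon\sum_{t\in B}(x_t^2-x_-^2)\Big]^2\Big\rangle
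\le32a^3\Big(\frac1\beta+\frac12\Big).
\]
A sweep has $\beta/a$ updates, and $1-T^m\le m(1-T)$ as operators. The
normalized autocorrelation of $O$ after $n$ sweeps is thus at least
$1-8(2+\beta)a^2n$.

\subsection{Double-Well Potentials (Models C, D and E):
$V(x)=-\frac12cx^2+\lambda x^4$}

The minima lie at $\pm x_*$, with $x_*^2=c/4\lambda$, and the barrier height is
$V_b=cx_*^2/4$. Integration by parts gives $\av{MV'(x_t)}=1$. Association gives
$\av{Mx_t^3}\ge\chi\av{x_t^2}\ge\chi^2/\beta$. Together they imply
$\chi^2\le\beta x_*^2(\chi+1/c)$, and so $\chi\le\beta x_*^2+1/c$. Therefore
\begin{equation}
\tau\le2+4\beta V_b+\frac2{a^2}\Big(\beta x_*^2+\frac1c\Big)
\qquad\text{for all }P .
\label{eq:dw}
\end{equation}
Table~\ref{tab} lists the bounds for the polynomial models of \cite{MZ}.

\begin{table}[h]
\caption{\label{tab}Bounds on the correlation time of any observable, in
sweeps, at $\beta=10$. They hold for every $P$ and every level. The number of
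trials per sweep depends on $a$ and is not included.}
\begin{tabular}{cll}
\hline
Model & $V(x)$ & bound on $\tau$\\
\hline
A & $\frac12x^2$ & $1+2/a^2$\\
B & $\frac12(3x)^2$ & $1+2/(9a^2)$\\
C & $-3x^2+x^4$ & $92+30.4/a^2$\\
D & $-3(2x)^2+(2x)^4$\qquad{} & $92+7.6/a^2$\\
E & $-0.5x^2+0.04x^4$ & $64.5+127/a^2$\\
\hline
\end{tabular}
\end{table}

For widely separated wells the gain is exponential. Consider any move that
preserves $W$ and leaves at least one bead in place. Staging and bisection
moves are of this kind, as is a pass of \cite{MZ} in its ideal unbiased form.
Such a move can change the sign of the centroid only if the old or the new path
has beads of both signs. We bound the probability of such a path.

Fix $\beta$, take $V=(x^2-x_*^2)^2$ up to a constant, and let $x_*\to\infty$.
Write $x_t=x_0+y(t\epsilon)$. Then $W$ is proportional to
$e^{-\epsilon\sum_tV(x_t)}$ times the product of $dx_0$ and the law of a
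Brownian bridge $y$ on $[0,\beta]$. For $\mu=\max|y|$, Kolmogorov's
distribution gives $\Pr(\mu>s)\le2e^{-2s^2/\beta}$, and
$\Pr(\mu\le s)\ge e^{-O(1/s^2)}$ for small $s$.

A path with both signs has $|x_0|\le\mu$. If also $\mu\le x_*/4$, then
$V\ge9x_*^4/16$ on every bead. Such paths thus have total weight at most
\[
{\rm E}[2\mu;\,\mu>x_*/4]+\tfrac12x_*e^{-9\beta x_*^4/16}.
\]
Paths with $|x_0-x_*|$ and $\mu$ both at most $x_*^{-1/2}$ have $V=O(x_*)$, and
contribute at least $e^{-O(x_*)}$. A path therefore has both signs with
probability at most $\exp[-x_*^2/8\beta+O(x_*)]$, uniformly in $P$. Any of
these methods needs at least $\exp[x_*^2/8\beta-O(x_*)]$ moves to decorrelate
the sign of the centroid. For the present method $c=4x_*^2$ and $A=O(x_*^3)$,
so the total work is polynomial in $x_*$. A global reflection would repair this
one observable, whereas Theorem~\ref{thm} covers all of them.

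\subsection{Coupled Double Wells}

For $N>1$, (\ref{eq:S}) describes a quantum anharmonic crystal.
Theorem~\ref{thm} assumes nothing about its phase diagram. Wherever $\chi$
stays bounded as $N$ and $\beta$ grow, (\ref{eq:cost}) is linear in the size of
the discretized system up to logarithms. At critical points, in the ordered
phase, and with arbitrary nonnegative disordered couplings, the extra factor is
at most of order $N\beta$.

The classical crystal is covered as well. Set $P=1$, let $B$ be a single site
resampled from $\pi(\cdot\,|{\cal F}_B)$, and let $w$ be its indicator. The
proofs of Lemma~\ref{lem:contr} and of part (a) then hold for every $\theta>0$,
and give $\tau=1+(c+\kappa)\chi$ for sweeps of $N$ updates. For the $\varphi^4$
model in a box of $\mathbb Z^d$ this is $O(N)$ at every fixed temperature. For
$d\ge2$, the ordinary heat bath needs a time exponential in $N^{(d-1)/d}$
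throughout the ordered phase \cite{GPPS}.

\section{Conclusion}

Applying stochastic blocking to the springs, and resampling a segment together
with the signs of its neighboring clusters, gives an exact and monotone path
integral algorithm. Its correlation time is at most
$1+(2/a^2+c+\kappa)\chi$ sweeps. This proves that there is no slowing down in
the continuum limit, and it replaces the exponential cost of barriers and of
collective order by a polynomial one.

The proof needs nonnegative couplings and even potentials that are convex in
$x^2$. It does not cover asymmetric wells, exchange, or the Coulombic Model F
of \cite{MZ}. The segment length in Theorem~\ref{thm}(d) is a worst-case
choice. Parts (a) and (b) hold on every level, and the best level in practice
remains to be found by simulation.

\begin{thebibliography}{99}
\bibitem{CW} D. Chandler and P. G. Wolynes, J. Chem. Phys. {\bf 74}, 4078 (1981).
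\bibitem{Cep} D. M. Ceperley, Rev. Mod. Phys. {\bf 67}, 279 (1995).
\bibitem{JanSau} W. Janke and T. Sauer, Chem. Phys. Lett. {\bf 201}, 499 (1993).
\bibitem{MZ} C. H. Mak and S. Zakharov, arXiv:cond-mat/0402181 (2004).
\bibitem{SW} R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. {\bf 58}, 86 (1987).
\bibitem{Kan} D. Kandel, E. Domany, D. Ron, A. Brandt and E. Loh,
Phys. Rev. Lett. {\bf 60}, 1591 (1988).
\bibitem{HSV} M. Hairer, A. M. Stuart and S. J. Vollmer,
Ann. Appl. Probab. {\bf 24}, 2455 (2014).
\bibitem{LLZ} J. Lu, Y. Lu and Z. Zhou, arXiv:1811.10995 (2018).
\bibitem{BE} N. Bou-Rabee and A. Eberle,
Stoch. PDE Anal. Comput. {\bf 9}, 207 (2021).
\bibitem{YZ} X. Ye and Z. Zhou, arXiv:2307.06510 (2023).
\bibitem{BD} R. Bauerschmidt and B. Dagallier,
Comm. Pure Appl. Math. {\bf 77}, 2579 (2024).
\bibitem{GPPS} T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo,
arXiv:2501.05353 (2025).
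\bibitem{BT} R. C. Brower and P. Tamayo, Phys. Rev. Lett. {\bf 62}, 1087 (1989).
\bibitem{GAJ} N. Gulbahce, F. J. Alexander and G. Johnson,
arXiv:cond-mat/0511242 (2005).
\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. {\bf 22}, 1087 (1993).
\bibitem{GJ} H. Guo and M. Jerrum, Ann. Appl. Probab. {\bf 28}, 1292 (2018).
\bibitem{BG} S. Bravyi and D. Gosset, Phys. Rev. Lett. {\bf 119}, 100503 (2017).
\bibitem{FGZ} W. Feng, H. Guo and Y. Zhang, arXiv:2609.26197 (2026).
\bibitem{SG} B. Simon and R. B. Griffiths,
Commun. Math. Phys. {\bf 33}, 145 (1973).
\bibitem{LO} P. Lammers and S. Ott, {\em Delocalisation and absolute-value-FKG
in the solid-on-solid model}, arXiv:2101.05139 (2021).
\bibitem{BFS} D. Brydges, J. Fr\"ohlich and T. Spencer,
Commun. Math. Phys. {\bf 83}, 123 (1982).
\bibitem{Lupu} T. Lupu, Ann. Probab. {\bf 44}, 2117 (2016).
\bibitem{ES} R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).
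\bibitem{KR} S. Karlin and Y. Rinott, J. Multivariate Anal. {\bf 10}, 467 (1980).
\bibitem{Grim} G. Grimmett, {\em The Random-Cluster Model}
(Springer, Berlin, 2006), Chap.~3.
\bibitem{New} C. M. Newman, Z. Wahrsch. Verw. Gebiete {\bf 33}, 75 (1975).
\bibitem{BFSo} D. Brydges, J. Fr\"ohlich and A. D. Sokal,
Commun. Math. Phys. {\bf 91}, 117 (1983).
\bibitem{Str} V. Strassen, Ann. Math. Statist. {\bf 36}, 423 (1965).
\bibitem{HLT} J. Holm, K. de Lichtenberg and M. Thorup,
J. ACM {\bf 48}, 723 (2001).
\end{thebibliography}

\end{document}
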